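\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{MainThm}{Theorem~\ref{thm:main}}
\newtheorem*{RowThm}{Theorem~\ref{thm:row}}
\newtheorem*{JdtThm}{Theorem~\ref{thm:jdt}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\pro}{Pro}
\DeclareMathOperator{\row}{Row}
\DeclareMathOperator{\togpro}{TogPro}
\DeclareMathOperator{\jdtpro}{JdtPro}
\DeclareMathOperator{\jdt}{jdt}
\DeclareMathOperator{\rk}{rk}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cA}{\mathcal{A}}

\title[$P$-strict promotion and toggle-promotion]{$P$-strict promotion and toggle-promotion, \linebreak with a short proof by counting labels}
\author{Claude}
\date{Autonomous unpublished manuscript}

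\begin{document}

\begin{abstract}
Bernstein, Striker, and Vorland proved that promotion on $P$-strict labelings is in equivariant bijection with toggle-promotion on the $B$-bounded partitions of an associated poset. We give a short, self-contained proof, valid for every restriction function. The bijection counts the labels in a fiber that exceed a given value, and a Bender--Knuth involution reflects such a count within the interval of values available to it. We also treat their companion theorems on jeu de taquin and rowmotion. A five-element poset shows that the rowmotion theorem needs an extra hypothesis, and we prove it for ranked posets.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
This paper concerns a line of results that identify promotion with a composition of toggles. In \cite{KB}, A.~Kirillov and A.~Berenstein showed that the involutions of E.~Bender and D.~Knuth \cite{BK} on semistandard tableaux are piecewise-linear moves on Gelfand--Tsetlin patterns; see also \cite[Appendix~A]{Hop} and, for fans of Dyck paths, \cite[Section~2]{HKP}. In \cite{SW}, J.~Striker and N.~Williams related promotion to toggles on order ideals. This was extended to increasing tableaux by K.~Dilks, O.~Pechenik, and Striker \cite{DPS}, and to increasing labelings of any finite poset by Dilks, Striker, and C.~Vorland \cite{DSV}. In \cite{BSV}, J.~Bernstein, Striker, and Vorland found a common generalization, in which the objects are \emph{$P$-strict labelings}.

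We give a simpler proof of the main theorem of \cite{BSV}. The original proof builds the bijection from three maps, one of which is supplied by the description in \cite{DSV} of the meet-irreducibles of the lattice of increasing labelings. It then counts raisable labels in three cases, according to the covers present in an auxiliary poset $\Gamma$, and leaves lowerable labels to a parallel argument. Two observations remove these steps. First, the covers of $\Gamma$ are described by one chain of inequalities, and this makes the bijection a direct check. Second, once the bijection is known, its inverse produces the labelings that show a label to be raisable or lowerable. All free labels are then found at once, with no cases.

Section~\ref{sec:ex} shows the idea on an example, Sections~\ref{sec:pro} and~\ref{sec:row} define the two actions, and Section~\ref{sec:results} states the results. The whole proof of the main theorem is in Section~\ref{sec:main}, following the definitions of Section~\ref{sec:def}. Sections~\ref{sec:rowthm} and~\ref{sec:jdt}, which that proof does not use, deal with rowmotion and jeu de taquin.

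\subsection{An example}\label{sec:ex}
Let $P$ be the chain $p\lessdot p'$, with allowed labels $\{1,2,4\}$ at $p$ and $\{2,3,5\}$ at $p'$. In the labeling
\[
\begin{array}{c|cccccc}
p'&2&3&3&5&5&5\\
p&1&1&2&\mathbf 2&\mathbf 2&\mathbf 4
\end{array}
\]
the rows weakly increase and the columns strictly increase upward. Let $t$ be the number of labels in row $p$ that exceed $2$; here $t=1$. By sliding the boundary between the $2$'s and the $4$'s, we can give $t$ any value in $\{0,1,2,3\}$ and still have a valid labeling. The boundary sweeps over the three bold cells, and these are the cells of row $p$ that are free for the second Bender--Knuth involution. That involution changes $2\,2\,4$ to $2\,4\,4$, so it sends $t$ to $3-t$. Reflecting a coordinate within its interval of possible values is exactly what a toggle does.

\subsection{Promotion on $P$-strict labelings}\label{sec:pro}
Our objects are those of \cite{BSV}. Fix a finite poset $P$, a positive integer $\ell$, and a \textbf{restriction function} $R$, which assigns a nonempty finite set $R(p)\subset\mathbb Z$ to each $p\in P$. Write $R(p)^*=R(p)\setminus\{\max R(p)\}$. We do not assume that $R$ is \emph{consistent}, that is, that every allowed label occurs in some labeling. Fix also $u,v\colon P\to\{0,\dots,\ell\}$ with $u$ order-reversing, $v$ order-preserving, and $u+v\le\ell$, and put
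\[
S=P\times[\ell]^v_u=\{(p,i) : p\in P,\ u(p)<i\le \ell-v(p)\}.
\]
The cells of $S$ with first coordinate $p$ form the \textbf{fiber} $F_p$. Those with a common second coordinate form a \textbf{layer}.

\begin{definition}
A \textbf{filling} is a map $f\colon S\to\mathbb Z$ such that, for each $p$, the labels $f(p,i)$ lie in $R(p)$ and weakly increase with $i$. It is a \textbf{$P$-strict labeling} if also $f(p,i)<f(p',i)$ whenever $p<p'$ and both cells lie in $S$. The set of $P$-strict labelings is $\cL=\cL_{P\times[\ell]}(u,v,R)$.
\end{definition}

\begin{definition}\label{def:BK}
Let $f\in\cL$. The label $f(p,i)$ is \textbf{raisable} (respectively, \textbf{lowerable}) if some $g\in\cL$ that agrees with $f$ off $F_p$ has a larger (respectively, smaller) label at $(p,i)$.

Let $k\in\mathbb Z$. If $k\in R(p)^*$, let $k^+$ be the next element of $R(p)$, and call a cell of $F_p$ \textbf{free} if it holds a raisable $k$ or a lowerable $k^+$. If $k\notin R(p)^*$, no cell of $F_p$ is free. The \textbf{Bender--Knuth involution} $\rho_k$ acts on all fibers at once: where the free cells of a fiber read $k^a(k^+)^b$, it rewrites them as $k^b(k^+)^a$. (Exponents denote repetition.) \textbf{Promotion} is $\pro=\cdots\circ\rho_2\circ\rho_1\circ\rho_0\circ\cdots$.
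\end{definition}

The fact that $\rho_k(f)\in\cL$ will come out of the proof.

\subsection{Rowmotion on $Q$-partitions}\label{sec:row}
Toggles on order ideals are due to P.~Cameron and D.~Fon-der-Flaass \cite{CF}. We use the piecewise-linear version of D.~Einstein and J.~Propp \cite{EP}, in the form given in \cite{BSV}.

\begin{definition}
Let $Q$ be a finite poset, let $W\subseteq Q$ contain all its minimal and maximal elements, and let $B\colon W\to\{0,\dots,\ell\}$. The set $\cA^B(Q)$ of \textbf{$B$-bounded $Q$-partitions} consists of the order-preserving maps $\sigma\colon Q\to\{0,\dots,\ell\}$ that extend $B$. For $x\notin W$, put
\[
\alpha_\sigma(x)=\min_{y\gtrdot x}\sigma(y),\qquad \beta_\sigma(x)=\max_{z\lessdot x}\sigma(z).
\]
The \textbf{toggle} $\tau_x$ replaces $\sigma(x)$ by $\alpha_\sigma(x)+\beta_\sigma(x)-\sigma(x)$ and keeps all other values. \textbf{Rowmotion} $\row$ applies the toggles of $Q\setminus W$ in the reverse order of a linear extension.
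\end{definition}

Resetting $\sigma(x)$ to any integer from $\beta_\sigma(x)$ to $\alpha_\sigma(x)$ gives another element of $\cA^B(Q)$, and $\tau_x$ reflects this interval. Toggles at elements not joined by a cover commute.

\subsection{Summary of main results}\label{sec:results}
The main theorem is \cite[Theorem~2.8]{BSV}. The poset $\Gamma(P,\hat R)$, the bounds $\hat B$, the action $\togpro$, and the map $\Phi$ are defined in Section~\ref{sec:def}.

\begin{MainThm}
The map $\Phi$ is a bijection from $\cL_{P\times[\ell]}(u,v,R)$ to $\cA^{\hat B}(\Gamma(P,\hat R))$, and $\Phi\circ\rho_k=\tau_k\circ\Phi$ for all $k$. Hence $\Phi\circ\pro=\togpro\circ\,\Phi$.
\end{MainThm}

Several ingredients come from \cite{BSV}. These are the padding of a labeling by extreme labels, the formula that we take as the definition of $\Phi$ (their Lemma~2.15), and the expressions $\alpha-\sigma$ and $\sigma-\beta$ for the numbers of free labels, which for tableaux go back to \cite{KB}. Our contribution is the way the two key facts, Lemmas~\ref{lem:bij} and~\ref{lem:free}, are proved. The proof uses no result from these papers or from \cite{DSV}.

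Two further theorems accompany the main one in \cite{BSV}. Their Theorem~2.20 replaces $\togpro$ by $\row$ under a condition called column-adjacency. That statement is false for general $P$ (Example~\ref{ex:pentagon}), and we prove it with one added hypothesis.

\begin{RowThm}
If $P$ is ranked and $\cA^{\hat B}(\Gamma(P,\hat R))$ is column-adjacent, then this set under $\row$ is in equivariant bijection with $\cL_{P\times[\ell]}(u,v,R)$ under $\pro$.
\end{RowThm}

We recover their Theorem~3.10 as stated.

\begin{JdtThm}
For $P$-strict labelings with labels in $\{1,\dots,q\}$, we have $\jdtpro=\pro$.
\end{JdtThm}

\section{$P$-strict promotion, toggles, and rowmotion}

\subsection{Preliminary definitions}\label{sec:def}
Let $h(p)$ and $\tilde h(p)$ be the largest sizes of a chain of $P$ with top $p$ and with bottom $p$, respectively. As in \cite[Definition~2.4]{BSV}, put $\hat R(p)=R(p)\cup\{\bot_p,\top_p\}$, where
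\[
\bot_p=\min\bigcup_{r\in P}R(r)-\tilde h(p),\qquad \top_p=\max\bigcup_{r\in P}R(r)+h(p).
\]
We use only that $\bot_p$ and $\top_p$ lie below and above all of $R(p)$, and that
\begin{equation}\label{eq:ends}
\bot_p<\bot_{p'}\quad\text{and}\quad\top_p<\top_{p'}\qquad\text{whenever }p<p'.
\end{equation}
For a label $k$ belonging to $p$, we write $k^-$ and $k^+$ for its predecessor and successor in $\hat R(p)$.

\begin{definition}[{\cite[Definition~2.11]{DSV}}]
The poset $\Gamma=\Gamma(P,\hat R)$ has elements $(p,k)$ with $p\in P$ and $k\in\hat R(p)\setminus\{\top_p\}$. Its covers are
\begin{enumerate}
\item[(C1)] $(p,k^+)\lessdot(p,k)$, and
\item[(C2)] $(p,k)\lessdot(p',j)$ whenever $p\lessdot p'$ and $k<j\le k^+<j^+$.
\end{enumerate}
\end{definition}

In \cite{DSV,BSV}, (C2) is worded as follows: $j$ is the greatest $c\in\hat R(p')$ for which $k$ is the greatest element of $\hat R(p)$ less than $c$. The condition on $c$ says $k<c\le k^+$, so the two forms agree.

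\begin{definition}
Set $\hat B(p,\bot_p)=\ell-u(p)$ and $\hat B(p,\max R(p))=v(p)$, and write $\cA=\cA^{\hat B}(\Gamma)$. The remaining elements of $\Gamma$ are the $(p,k)$ with $k\in R(p)^*$. For fixed $k$, let $\tau_k$ be the product of the toggles at these elements; no two of them are joined by a cover. \textbf{Toggle-promotion} is $\togpro=\cdots\circ\tau_2\circ\tau_1\circ\tau_0\circ\cdots$.
\end{definition}

\begin{definition}
Extend a filling $f$ to a map $\hat f$ on $P\times\{1,\dots,\ell\}$ by putting $u(p)$ copies of $\bot_p$ before each fiber $F_p$ and $v(p)$ copies of $\top_p$ after it. For $(p,k)\in\Gamma$, define
\[
\Phi(f)(p,k)=\#\{i:\hat f(p,i)>k\}.
\]
\end{definition}

This is the map called $\Phi$ in \cite{BSV}; see Remark~\ref{rem:same}. The labels being counted occupy the last positions of their row, so
\begin{equation}\label{eq:key}
\hat f(p,i)>k\iff \ell-i<\Phi(f)(p,k).
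\end{equation}

\subsection{Main theorem: $P$-strict promotion and toggle-promotion}\label{sec:main}

\begin{theorem}\label{thm:main}
The map $\Phi$ is a bijection from $\cL_{P\times[\ell]}(u,v,R)$ to $\cA^{\hat B}(\Gamma(P,\hat R))$, and $\Phi\circ\rho_k=\tau_k\circ\Phi$ for all $k$. Hence $\Phi\circ\pro=\togpro\circ\,\Phi$.
\end{theorem}

We need three lemmas. The first says that the covers (C2) detect failures of strictness.

\begin{lemma}\label{lem:detect}
Let $p\lessdot p'$, $c\in\hat R(p)$, and $c'\in\hat R(p')$. Then $c\ge c'$ if and only if some cover $(p,k)\lessdot(p',j)$ has $c>k$ and $c'\le j$.
\end{lemma}

\begin{proof}
Such a cover gives $c\ge k^+\ge j\ge c'$. Conversely, suppose $c\ge c'$. Take the greatest $j\in\hat R(p')$ with $j\le c$, and then the greatest $k\in\hat R(p)$ with $k<j$. By \eqref{eq:ends}, $k$ exists and $j\ne\top_{p'}$. Now $c'\le j$ and $k<j\le k^+\le c<j^+$.
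\end{proof}

\begin{lemma}\label{lem:bij}
A filling $f$ is determined by $\Phi(f)$, and $\Phi$ restricts to a bijection $\cL\to\cA$.
\end{lemma}

\begin{proof}
A weakly increasing word of length $\ell$ over $\hat R(p)$ is determined by the number of its letters exceeding each $k\ne\top_p$, and these numbers may form any weakly decreasing sequence in $\{0,\dots,\ell\}$. The word has $u(p)$ letters $\bot_p$ and $v(p)$ letters $\top_p$ exactly when the sequence starts at $\ell-u(p)$ and ends at $v(p)$. So $\Phi$ is a bijection from fillings to the maps $\Gamma\to\{0,\dots,\ell\}$ that extend $\hat B$ and respect (C1). We must show that $f$ is $P$-strict if and only if $\sigma=\Phi(f)$ respects (C2).

The filling $f$ is $P$-strict if and only if $\hat f(p,i)<\hat f(p',i)$ for all $p\lessdot p'$ and $1\le i\le\ell$. Indeed, this inequality holds automatically by \eqref{eq:ends} if $i\le u(p)$ or $i>\ell-v(p')$, and for all other $i$ both cells lie in $S$, since $u$ and $v$ are monotone. By Lemma~\ref{lem:detect} and \eqref{eq:key}, the inequality fails exactly when some cover $(p,k)\lessdot(p',j)$ satisfies
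\[
\sigma(p',j)\le\ell-i<\sigma(p,k).
\]
For a given cover, such an $i$ exists if and only if $\sigma(p',j)<\sigma(p,k)$.
\end{proof}

\begin{lemma}\label{lem:free}
Let $f\in\cL$, $\sigma=\Phi(f)$, and $x=(p,k)$ with $k\in R(p)^*$. The cells of $F_p$ that are free for $\rho_k$ are the $(p,i)$ with
\begin{equation}\label{eq:block}
\beta_\sigma(x)\le\ell-i<\alpha_\sigma(x).
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{eq:key}, $(p,i)$ is a cell of $S$ with label $k$ or $k^+$ exactly when
\begin{equation}\label{eq:two}
\sigma(p,k^+)\le\ell-i<\sigma(p,k^-).
\end{equation}
By Definition~\ref{def:BK}, such a cell is free exactly when there are $g_0,g_1\in\cL$, both agreeing with $f$ off $F_p$, with $g_0(p,i)\le k<g_1(p,i)$. (One of the two can be taken to be $f$.) By \eqref{eq:key}, this last condition reads
\begin{equation}\label{eq:wit}
\Phi(g_0)(x)\le\ell-i<\Phi(g_1)(x).
\end{equation}

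Suppose the cell is free. The maps $\Phi(g_0)$ and $\Phi(g_1)$ are order-preserving, and they equal $\sigma$ at every element whose first coordinate is not $p$. So \eqref{eq:wit} gives $\sigma(z)\le\ell-i$ for each cover $z\lessdot x$ of type (C2), and $\ell-i<\sigma(y)$ for each cover $y\gtrdot x$ of type (C2). For the two covers of type (C1), these inequalities are \eqref{eq:two}. Thus \eqref{eq:block} holds.

Conversely, \eqref{eq:block} implies \eqref{eq:two}. Resetting $\sigma(x)$ to $\beta_\sigma(x)$ and to $\alpha_\sigma(x)$ gives two elements of $\cA$. By Lemma~\ref{lem:bij}, they are $\Phi(g_0)$ and $\Phi(g_1)$ for some $g_0,g_1\in\cL$. These labelings agree with $f$ off $F_p$ by \eqref{eq:key}, and for them \eqref{eq:wit} is \eqref{eq:block}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Lemma~\ref{lem:bij} gives the bijection. Let $f\in\cL$, $\sigma=\Phi(f)$, and $x=(p,k)$ with $k\in R(p)^*$, and abbreviate $\alpha=\alpha_\sigma(x)$ and $\beta=\beta_\sigma(x)$. By Lemma~\ref{lem:free} and \eqref{eq:key}, row $p$ of $\hat f$ reads
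\begin{equation}\label{eq:row}
(\ell-\alpha\text{ labels}\le k)\quad
\underbrace{k^{\,\alpha-\sigma(x)}\ (k^+)^{\sigma(x)-\beta}}_{\text{free}}\quad
(\beta\text{ labels}\ge k^+).
\end{equation}
The involution $\rho_k$ exchanges the two exponents. The row stays weakly increasing, its number of labels exceeding $k$ becomes $\alpha-\sigma(x)+\beta$, and its other counts do not change. This is the effect of $\tau_x$. Doing this for all $p$ gives $\Phi(\rho_k(f))=\tau_k(\sigma)$; in particular $\rho_k(f)\in\cL$ by Lemma~\ref{lem:bij}. Composing over $k$ finishes the proof.
\end{proof}

\begin{remark}\label{rem:same}
In \cite[Definition~2.9]{BSV}, $\Phi(f)(p,k)$ is the number of $i$ with $(p,k)\notin\mathcal O_i$, where $\mathcal O_i$ is the order ideal generated by those pairs $(r,\hat f(r,i))$ that lie in $\Gamma$. Descending from these pairs along (C1) yields the set $\{(r,j)\in\Gamma: j\ge\hat f(r,i)\}$. By Lemma~\ref{lem:detect}, this set is also closed downward under (C2), so it equals $\mathcal O_i$. Hence the two definitions of $\Phi$ agree.
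\end{remark}

\subsection{$P$-strict promotion and rowmotion}\label{sec:rowthm}
Call $x\in\Gamma$ \textbf{fixed} if $\sigma(x)$ is the same for all $\sigma\in\cA$. Following \cite{BSV}, $\cA$ is \textbf{column-adjacent} if $|j-k|=1$ for every cover $(p,k)\lessdot(p',j)$ between non-fixed elements. The poset $P$ is \textbf{ranked} if some function $\rk\colon P\to\mathbb Z$ increases by $1$ along every cover.

\begin{theorem}\label{thm:row}
If $P$ is ranked and $\cA^{\hat B}(\Gamma(P,\hat R))$ is column-adjacent, then this set under $\row$ is in equivariant bijection with $\cL_{P\times[\ell]}(u,v,R)$ under $\pro$.
\end{theorem}

\begin{proof}
We use the familiar device of cycling the factors in a product of toggles, as in \cite{CF,SW}. Toggles at fixed elements are trivial, so we consider only the non-fixed elements and the covers between them. Let $H$ be an integer function on these elements that changes by $\pm1$ along each cover, and let $T_H$ apply their toggles in order of increasing $H$.

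We claim that $T_H$ is conjugate to $T_{H\bmod 2}$. After adding an even constant, assume $H\ge0$. If $m=\max H\ge2$, move every element of level $m$ to level $m-2$. The new function again changes by $\pm1$ along covers. The moved toggles commute with all toggles of level at most $m-2$, so the effect on $T_H$ is to apply them first instead of last, which is a conjugation. Repeating this step proves the claim.

By column-adjacency we may take $H(p,k)=k$, and then $T_H=\togpro$. The function $H'(p,k)=k-2\rk(p)$ decreases by $1$ going up any cover, of either type. So $T_{H'}$ toggles the upper element of each cover before the lower one, and $T_{H'}=\row$. As $H\equiv H'\pmod 2$, the two actions are conjugate. Now apply Theorem~\ref{thm:main}.
\end{proof}

The hypothesis that $P$ is ranked cannot simply be dropped.

\begin{example}\label{ex:pentagon}
Let $P$ have covers $a\lessdot b\lessdot c\lessdot e$ and $a\lessdot d\lessdot e$. Take $\ell=1$, $u=v=0$, and the consistent restriction function for labels in $\{1,\dots,5\}$:
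\[
R(a)=\{1,2\},\quad R(b)=\{2,3\},\quad R(c)=\{3,4\},\quad R(d)=\{2,3,4\},\quad R(e)=\{4,5\}.
\]
There are six non-fixed elements of $\Gamma$, and the covers among them are
\[
(a,1)\lessdot(b,2)\lessdot(c,3)\lessdot(e,4),\qquad (a,1)\lessdot(d,2)\gtrdot(d,3)\lessdot(e,4).
\]
So $\cA$ is column-adjacent. Through $\Phi$, the toggle at $(p,k)$ switches the label of $p$ between $k$ and $k+1$ when the result is strict. Rowmotion toggles $(e,4)$, $(c,3)$, $(b,2)$, $(d,2)$, $(d,3)$, $(a,1)$ in that order. Write a labeling as the word $f(a)f(b)f(c)f(d)f(e)$. There are $13$ labelings, and they form a single orbit of $\row$:
\begin{gather*}
23445\to13435\to12425\to12345\to23435\to13445\to12435\\
\to12325\to12334\to13425\to12445\to12335\to12324\to23445.
\end{gather*}
But $\pro$ has the orbit $12345\to12435\to13425\to12345$ of size $3$, so there is no equivariant bijection.
\end{example}

\begin{remark}
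This example contradicts \cite[Theorem~2.20 and Corollary~2.24]{BSV} and \cite[Corollary~4.2]{DSV}, as stated in their arXiv versions. We are not aware of an earlier mention of it. The rank hypothesis does hold in the tableau applications of \cite{BSV}, where $P$ is a chain, and for the graded posets studied in \cite{BSV2}.
\end{remark}

\section{$P$-strict promotion via jeu de taquin}\label{sec:jdt}
In this section $R(p)=\{1,\dots,q\}$ for all $p$. In \cite{BSV}, labels that never occur on $F_p$ are first deleted from $R(p)$. This does not affect $\rho_k$. Indeed, under either convention the block of free cells in \eqref{eq:row} can be filled entirely with $k$ or entirely with $k^+$, and hence with any constant in between. So $F_p$ can have free cells only if both $k$ and $k+1$ occur on it, and then the two conventions coincide.

The following is \cite[Definition~3.1]{BSV} with its cases regrouped.

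\begin{definition}
Consider a labeling of $S$ by integers and the symbol $\square$, and fix $m$. Cells $(p,i)$ and $(p',i)$ with $p\lessdot p'$ are \textbf{paired} if they hold $\square$ and $m$, in that order. The slide $\jdt_m$ makes two kinds of change simultaneously. Each paired cell switches between $\square$ and $m$. Any two unpaired cells $(p,i)$, $(p,i+1)$ that hold $\square$, $m$, in that order, exchange labels.

To compute $\jdtpro(f)$, replace each $1$ by $\square$, and then apply $\jdt_m$ exactly $\ell$ times for each of $m=2,\dots,q$ in turn. Finally, replace each $\square$ by $q+1$ and subtract $1$ from all labels.
\end{definition}

\begin{theorem}\label{thm:jdt}
For $P$-strict labelings with labels in $\{1,\dots,q\}$, we have $\jdtpro=\pro$.
\end{theorem}

\begin{proof}
As in \cite{DPS,BSV}, we induct on the label being slid. Put $f_m=\rho_{m-1}\circ\cdots\circ\rho_1(f)$. We claim that after the slides for $m$, the labeling is $f_m$ with $m$ replaced by $\square$ and all smaller labels increased by $1$. For $m=1$ this describes the initial replacement, and for $m=q$ it gives the theorem.

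Assume the claim for some $m<q$. The slide $\jdt_{m+1}$ involves only the cells where $f_m$ is $m$ or $m+1$; call them active. The covers of type (C2) at $(p,m)$ go up to $(p',m+1)$ for $p'\gtrdot p$ and down to $(p'',m^-)$ for $p''\lessdot p$. By Lemma~\ref{lem:free} and \eqref{eq:key}, an active cell is therefore free for $\rho_m$ exactly when no cell adjacent to it in its layer is active, that is, when it is unpaired. By \eqref{eq:row}, the active part of a fiber reads
\[
\square^{\,r}\ \ \underbrace{\square^{\,a}\,(m+1)^b}_{\text{free}}\ \ (m+1)^s,
\]
and the outer $r+s$ cells are the paired ones.

The first slide changes the outer parts to $(m+1)^r$ and $\square^{\,s}$. Active cells adjacent in a layer are all outer cells, and they now have $m+1$ below $\square$. So no cell is paired again, and the outer parts never change again. In the middle part, the $j$th label $m+1$ moves one step left in each of the slides numbered $j,\dots,j+a-1$. Since $a+b\le\ell$, the active part ends as $(m+1)^{r+b}\,\square^{\,a+s}$. In $\rho_m(f_m)$ the same cells read $m^{r+b}(m+1)^{a+s}$, which proves the claim for $m+1$.
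\end{proof}

\end{document}
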